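# Leading Logarithms in Pion–Nucleon Scattering to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pion–nucleon scattering with a chiral lagrangian of pions, static nucleons and $\Delta$ isobars that contains contact terms of arbitrary order. We derive a closed evolution equation which turns the tree amplitude into the leading logarithm at every loop order. It holds to all orders in energy and momentum transfer, and through second order in the pion mass and the $\Delta$–nucleon splitting. We give explicit two- and three-loop terms at orders $Q^5$, $Q^6$ and $Q^7$, where $Q$ is a small momentum. Without the $\Delta$, the isoscalar non-flip amplitude is solved to all loops in terms of $\pi\pi$ scattering. For massless pions, degenerate baryons and $g_1=9g_A/5$, the $\Delta$ changes the odd orders only by replacing $g_A^2$ with $g_A^2-8h_A^2/9$.

PACS numbers: 11.10.Hi, 12.39.Fe, 13.75.Gx

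---

Low-energy pion–nucleon ($\pi N$) scattering is the simplest test of chiral dynamics with baryons, and it supplies couplings that enter the nuclear force. Ellis and Tang [1] showed that a tree amplitude built from $\pi$, $N$ and $\Delta$ fields, taken to $O(Q^3)$ and unitarized with a $K$ matrix, describes the $S$ and $P$ waves up to a pion c.m. kinetic energy of 150 MeV. They left the loops to later work. The one-loop amplitude has since been calculated at $O(Q^3)$ [2] and $O(Q^4)$ [3], and with an explicit $\Delta$ through fourth order [4]. The most accurate phase shifts now come from Roy–Steiner equations [5]. We know of no published calculation of the chiral amplitude beyond one loop. Our purpose is to obtain one well-defined part of every higher order, the highest power of the chiral logarithm.

Such logarithms are fixed by one-loop divergences [6], but in general each further loop calls for graphs with more legs. For massless pions, Kivel, Koschinski, Polyakov and Vladimirov [7] found a recursion that closes on the $\pi\pi$ amplitude, and this is the closest precedent for our work. Related on-shell equations appear in Ref. [8]. With a pion mass, the logarithms have been obtained order by order for $\pi\pi$ scattering [9] and for the nucleon mass and axial coupling [10].

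We show that the problem still closes on two-body amplitudes in the presence of baryon poles, spin, the $\Delta$ and the first mass corrections, provided one term is added to the unitarity cuts. Our treatment of this term borrows from hard-pion chiral perturbation theory [11]. We need that reasoning only at one loop, so its known failure at three loops [12] does not affect us.

We use the heavy-baryon lagrangian [13] with exact isospin and all contact terms allowed by chiral symmetry. The nucleon mass $M$ is taken to infinity at fixed $\delta=M_\Delta-M$. The pion mass $m$ and $\delta$ count as $O(Q)$. A graph with $L$ loops is of order $Q^\nu$ with

$$\nu=1+2L+\sum_iV_i\left(d_i+\tfrac12n_i-2\right),\tag{1}$$

where $V_i$ vertices have $n_i$ baryon fields and $d_i$ small factors. The highest logarithm at $O(Q^{2L+1})$ thus involves only lowest-order vertices, and for it the static limit is exact. At $O(Q^{2L+2})$ there is one second-order vertex, and the static limit omits a term proportional to $1/M$.

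The lowest-order one-pion vertex is $G^{ia}\partial_i\pi^a/f$, with

$$G^{ia}_{NN}=\tfrac12g_A\sigma^i\tau^a,\qquad G^{ia}_{N\Delta}=h_AS^iT^a,\qquad G^{ia}_{\Delta\Delta}=\tfrac29g_1\Sigma^iI^a.\tag{2}$$

Here $\Sigma^i$ is the $\Delta$ spin and $I^a$ is the baryon isospin. The transition matrices obey $S^iS^{j\dagger}=\delta^{ij}-\sigma^i\sigma^j/3$, and likewise for $T^a$. The decay constant $f$ and the axial couplings take their values at $m=\delta=0$, while $m$ and $\delta$ are physical.

We regard the amplitude $T^{ba}$ for $\pi^a(q)B\to\pi^b(q')B'$ as a matrix in the $N$ and $\Delta$ states, normalized so that the scattering amplitude is $T/4\pi$. We write $\omega=q^0$, $r=q'-q$ and $t=r^2$. At lowest order and $m=\delta=0$,

$$f^2T^{ba}=i\epsilon^{bac}I^c\omega+\frac{q'_jq_i}{\omega}X^{jb,ia},\qquad X^{jb,ia}=-[G^{jb},G^{ia}].\tag{3}$$

Let $T_L$ be the renormalized $L$-loop amplitude in dimensional regularization with scale $\mu$. We define its leading logarithm, and the sum of these, by

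$$f^2T_L=x^L\mathcal T_{(L)}+\text{lower powers of }x,\qquad \mathcal T=\sum_Lx^L\mathcal T_{(L)},\qquad x=\frac{\ln(\mu^2/Q^2)}{(4\pi f)^2}.\tag{4}$$

The $\pi\pi$ amplitude $\mathcal A(x)$ is defined in the same way. At $x=0$ these are the tree amplitudes, with any contact terms.

Our main result is that, when expanded through second order in $m$ and $\delta$,

$$\boxed{\frac{d\mathcal T}{dx}=R+R_c+\frac{k}{\sqrt t}\langle\mathcal A\,\mathcal T\rangle_t+\mathcal S}\tag{5}$$

with $k^2=t/4-m^2$. The first term is

$$R^{ba}(q',q)=\sum_{n,c}2|\mathbf q_n|\,\big\langle\mathcal T^{bc}(q',q_n)\,\mathcal T^{ca}(q_n,q)\big\rangle.\tag{6}$$

The sum runs over intermediate baryons $n$, and the average is over the direction of the on-shell intermediate pion. The crossed term $R_c$ follows from $a\leftrightarrow b$, $q\leftrightarrow-q'$ in the expanded expression. With $E_N=0$ and $E_\Delta=\delta$, the last term is

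$$\mathcal S_{B'B}=\sum_{n,n'}w(E_{n'}-E_{B'},E_n-E_B)\,G^{jc}_{B'n'}\mathcal T_{n'n}G^{jc}_{nB}-\tfrac12(z_{B'}+z_B)\mathcal T_{B'B},\tag{7}$$

$$w(E',E)=\tfrac23(E^2+EE'+E'^2)-m^2,\qquad z_B=\sum_nw(E_n-E_B,E_n-E_B)\,G^{jc}_{Bn}G^{jc}_{nB}.\tag{8}$$

The system is closed, to the same accuracy, by

$$\frac{d\mathcal A}{dx}=\frac{k}{\sqrt t}\langle\mathcal A\,\mathcal A\rangle_t+(t\to s)+(t\to u).\tag{9}$$

In $\langle\cdots\rangle_t$ two on-shell pions with momenta $K\pm r/2$ are exchanged. We sum over their isospins and average over the direction of $K$, which is orthogonal to $r$ and has length $k$. The pion energy is linear in one direction cosine $y$, and for elastic scattering it equals $iky$. The baryon poles produce negative powers of $y$, and the rule for all integers $n$ is

$$\langle y^n\rangle=\frac1{n+1}\quad(n\text{ even}),\qquad\langle y^n\rangle=0\quad(n\text{ odd}).\tag{10}$$

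The derivation has three steps.

First, we reduce the problem to one loop as in Ref. [6]. Let $C$ denote all the renormalized couplings, with $dC/d\ln\mu=\sum_j\beta_j(C)$, where $\beta_j$ comes from $j$ loops. Since $T$ does not depend on $\mu$,

$$\frac{\partial T_L}{\partial\ln\mu}+\sum_{j\ge1}\beta_j\cdot\partial_CT_{L-j}=0.\tag{11}$$

By induction, $T_L$ has degree at most $L$ in $\ln\mu$, with top coefficient $(-\beta_1\cdot\partial_C)^LT_0/L!$. The leading logarithms therefore sum to the tree amplitude evaluated along the flow of $-\beta_1$. By Eq. (11) with $L=1$, its rate of change along this flow is $\partial T_1/\partial\ln\mu$ at the current value of $C$.

It is thus enough to show that, for arbitrary $C$, this one-loop derivative is given by the right side of Eq. (5). One-loop counterterms are polynomials in $m^2$ and $\delta$. We may therefore take $\delta<m$, so that the $\Delta$ is stable, and read off their first terms from the limit $m,\delta\ll\omega,\sqrt{-t}$.

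Next, we split each one-loop graph into regions [14]. Purely pionic vertices have an even number of legs. Apart from tadpoles, a loop therefore has either one pion propagator, or two that meet at a vertex carrying both external pions. In the first case, partial fractions leave integrals that depend on a single energy, $\pm\omega+O(\delta)$ or $O(\delta)$. In the second, the only large scale is $t$. There is thus a hard region, and a soft region in which one pion has momentum $O(m)$.

In $4-2\epsilon$ dimensions, each expanded hard integral is a rational function times

$$c(\epsilon)(\mp\omega)^{-2\epsilon},\qquad c(\epsilon)(-t)^{-\epsilon}\qquad\text{or}\qquad c(\epsilon)(-t)^{1/2-\epsilon}.$$

The soft part is rational in $\omega$ and $t$, and so is the total divergence. Hence $c(\epsilon)$ has at most a simple pole, and none in the last case. The hard part then depends on $\mu$ only through

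$$\frac1\pi\left[\rho_s\ln\frac{\mu}{-\omega}+\rho_u\ln\frac\mu\omega+\rho_t\ln\frac{\mu^2}{-t}\right].\tag{12}$$

The rational functions $\rho$ are fixed by the cutting rules. The function $\rho_u$ is the crossed form of $\rho_s$, and

$$\rho_s=\sum_n\frac{|\mathbf q_n|}{4\pi f^4}\langle\mathcal T\mathcal T\rangle,\qquad\rho_t=\frac{k}{16\pi f^4\sqrt t}\langle\mathcal A\mathcal T\rangle_t,\tag{13}$$

where only integer powers of $t$ are kept in $\rho_t$.

To see which terms these are, note that a baryon pole has the form $1/(e+ik'y)$. Here $e$ is real and $O(\delta)$ or infinitesimal, and $k'=k(1-r_0^2/t)^{1/2}$, with $r_0$ the energy transfer in the baryon rest frame. Dividing a polynomial by this denominator leaves a polynomial and a multiple of

$$\Big\langle\frac1{e+ik'y}\Big\rangle=\frac{\pi\,\mathrm{sgn}\,e}{2k'}-\frac1{k'}\arctan\frac e{k'}.\tag{14}$$

The first term gives half-integer powers of $t$ and is dropped. The expansion of the second in $e$ is exactly what Eq. (10) gives. Since $dx=d\ln\mu/(8\pi^2f^2)$, Eqs. (12) and (13) yield the first three terms of Eq. (5).

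Finally, the soft region is the tree amplitude in a slowly varying pion field $\phi$, expanded to second order, with the two fields contracted. On-shell amplitudes do not depend on the parametrization of the chiral field $U$. We choose $U=\xi U_{\rm hard}\xi$ with $\xi=\exp(i\boldsymbol\tau\cdot\boldsymbol\phi/2f)$, and rotate the baryon fields accordingly. This has the form of a local chiral transformation. Hence, whatever the contact terms, $\phi$ appears only through currents beginning with $\partial\phi$ and $\phi\times\partial\phi$, or multiplied by the quark mass.

Count $\phi$ and its momentum as $O(m)$. A vertex linear in $\phi$ is then at least $O(m^2)$, and one quadratic in $\phi$ is at least $O(m^3)$. On an external line the latter only shifts the mass at the order considered. A second-order term therefore needs two linear vertices, each accompanied by a propagator of order $1/m$.

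Such a propagator occurs only when the soft pion attaches to an external line, and $G$ parity forbids this for an external pion. Both ends must attach to the external baryon lines, through the vertex (2). Exchange between the initial and final baryon gives $G\mathcal TG$ times

$$\frac1{f^2}\int\frac{d^3\ell}{(2\pi)^32\omega_\ell}\frac{\ell^2/3}{(\omega_\ell+E)(\omega_\ell+E')}=\frac1{12\pi^2f^2}\int d\omega_\ell\frac{(\omega_\ell^2-m^2)^{3/2}}{(\omega_\ell+E)(\omega_\ell+E')},\tag{15}$$

where $E$ and $E'$ are the excitation energies in Eq. (7).

At large $\omega_\ell$ the coefficient of $1/\omega_\ell$ in the last integrand is $E^2+EE'+E'^2-3m^2/2$. The scale-dependent part of Eq. (15) is thus $xw(E',E)$. The same integral with $E'=E$ gives the wave-function factors $1-xz_B$. Together these produce Eq. (7). The matrix $G$ runs only at second order in the masses, so it may be held fixed there. For $\pi\pi$ scattering there is no baryon line and no soft term, which gives Eq. (9). This completes the derivation.

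Only on-shell amplitudes occur in Eq. (5). The off-shell $\Delta$ parameter $Z$ can therefore enter only through the contact terms at $x=0$, in accord with its known redundancy [1,15].

We now solve the equations, beginning with the theory in which the $\Delta$ is integrated out. With $\Theta^{ba}=i\epsilon^{bac}\tau^c$, we write

$$\mathcal T=F^++\Theta F^-+i\boldsymbol\sigma\cdot(\mathbf q'\times\mathbf q)(H^++\Theta H^-).\tag{16}$$

From here on $q=|\mathbf q|=\omega-m^2/2\omega+\cdots$, and we expand

$$F=\sum_l(2l+1)F_lP_l(\cos\theta),\qquad q^2H=\sum_l(2l+1)H_lP_l'(\cos\theta).$$

The $l$th partial wave is $F_l^++\Theta F_l^-+\Lambda(H_l^++\Theta H_l^-)$, where $\Lambda=-\boldsymbol\sigma\cdot\mathbf L$. We obtain $R$ by multiplying its square by $2q$ and using $\Theta^2=2+\Theta$ and $\Lambda^2=l(l+1)+\Lambda$. The functions $F^+$ and $H^-$ are even in $\omega$, while $F^-$, $H^+$ and $q$ are odd. Adding $R_c$ doubles the terms of the correct parity and cancels the rest.

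For the $t$ channel we put $\omega=iky$ and expand $F$ in $P_J(y)$ and $H$ in $P_J'(y)$, denoting the $J$th term by $[\cdots]_J$. Let $a_J$ be the $\pi\pi$ partial wave in $\mathcal A^I=\sum_J(2J+1)a_JP_J$, with $I=0$ for even $J$ and $I=1$ for odd $J$. By the addition theorem, the third term of Eq. (5) multiplies $[\cdots]_J$ by $\lambda_J=ka_J/\sqrt t$. We call this operation $\mathcal K$.

The soft term reduces to $\tfrac12m^2[G^{jc},[G^{jc},\mathcal T]]$. With $\alpha=g_A^2$ and a dot for $d/dx$, we find

$$\begin{aligned}
\dot F^+&=\mathcal KF^+,\\
\dot F^-&=(\mathcal K+3\alpha m^2)F^-+4q\sum_l(2l+1)\left[(F_l^-)^2+l(l+1)(H_l^-)^2\right]P_l,\\
\dot H^+&=(\mathcal K+3\alpha m^2)H^++\frac4q\sum_l(2l+1)\left[(H_l^+)^2+2(H_l^-)^2\right]P_l',\\
\dot H^-&=(\mathcal K+2\alpha m^2)H^-+\frac8q\sum_l(2l+1)(F_l^-+H_l^+)H_l^-P_l'.
\end{aligned}\tag{17}$$

The first equation decouples, and its solution to all loops is

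$$F^+=\sum_J\Phi_J\,[F^+_{(0)}]_J,\qquad\Phi_J=\exp\int_0^x\lambda_J\,dx'.\tag{18}$$

Thus the leading logarithms of $F^+$ do not depend on $g_A$, and the contact terms in $F^+$ never feed those of the other three amplitudes.

For the highest logarithms at each order, Eq. (9) starts from the lowest-order $\pi\pi$ amplitude. In the usual notation it gives the known terms [7,9]

$$A(s,t,u)=s-m^2+\frac x3(s^2+t^2+u^2)+\frac{5x^2}{18}(4s^3-t^3-u^3)+\cdots.\tag{19}$$

Keeping the $x^2$ terms at $m=0$ only, we have

$$\begin{aligned}
\lambda_0&=t-\tfrac52m^2+x\left(\tfrac{25}{18}t^2-\tfrac{65}9m^2t\right)+\tfrac{25}{18}x^2t^3,&\lambda_2&=\tfrac1{18}x(t^2-10m^2t),\\
\lambda_1&=\tfrac16(t-6m^2)+\tfrac5{24}x^2t^3,&\lambda_3&=\tfrac5{504}x^2t^3.
\end{aligned}\tag{20}$$

The projections we need follow from Eq. (10). With $n$ odd they are

$$\begin{aligned}
F:&\quad[\omega^n]_1=\frac{3(-k^2)^{(n-1)/2}}{n+2}\,\omega,\qquad[\omega^{-1}]_3=-\frac{35\omega^3}{3k^4}-\frac{7\omega}{k^2},\qquad[\omega^2]_0=-\frac{k^2}3,\\
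H:&\quad[\omega^2]_1=-\frac{k^2}5,\qquad[\omega^{-1}]_2=-\frac{5\omega}{k^2}.
\end{aligned}\tag{21}$$

Let $p=\mathbf q'\cdot\mathbf q=q^2+t/2$. We write the $l\le1$ part of $F^-$ as $F_S+pF_P$ and that of $H^\pm$ as $H_P^\pm$. In the orders given below, the three sums in Eq. (17) reduce to

$$4qF_S^2+\tfrac43q^3pF_P^2,\qquad\tfrac43q^3(H_P^+)^2,\qquad\tfrac83q^3(F_P+H_P^+)H_P^-.$$

Table I lists the waves that enter at odd orders.

**Table I.** Coefficients of $x^L$ in the $S$ and $P$ waves. The last row is for $m=0$.

| $L$ | $F_S$ | $F_P$ | $H_P^+$ |
|---|---|---|---|
| 0 | $\omega/2$ | $-\alpha/2\omega$ | $-\alpha/2\omega$ |
| 1 | $\frac56(1-\alpha)\omega q^2$ | $\frac16(1+5\alpha+2\alpha^2)\omega-2\alpha^2m^2/\omega$ | $\frac13\alpha^2\omega-2\alpha^2m^2/\omega$ |
| 2 | $\frac1{135}(221-200\alpha+7\alpha^2)\omega^5$ | $\frac1{90}(4-35\alpha-57\alpha^2-20\alpha^3)\omega^3$ | $-\frac19(5\alpha+2\alpha^3)\omega^3$ |

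Starting from the first row, one iteration gives

$$F^-_{(1)}=\omega q^2+\frac{1+5\alpha}{12}\omega t+pH^+_{(1)},\qquad H^+_{(1)}=\alpha^2\left(\frac\omega3-\frac{2m^2}\omega\right).\tag{22}$$

This reproduces the known $O(Q^3)$ divergences [16], including those that renormalize the pion decay constant and the Born residue. The second iteration reads

$$\begin{aligned}
2F^-_{(2)}&=\tfrac{10}3(1-\alpha)\omega^2q^3-\frac{4\alpha q^3}{3\omega}pF_{P(1)}+\frac{t-6m^2}6[F^-_{(1)}]_1+3\alpha m^2F^-_{(1)},\\
2H^+_{(2)}&=-\frac{4\alpha q^3}{3\omega}H^+_{(1)}+\tfrac59\alpha\omega(t-6m^2)+3\alpha m^2H^+_{(1)},
\end{aligned}$$

where $[F^-_{(1)}]_1=\omega\left[(-4+25\alpha+7\alpha^2)t/60+(148\alpha^2-6)m^2/15\right]$. The double logarithm at $O(Q^5)$ is therefore

$$\begin{aligned}
F^-_{(2)}={}&\frac{15-16\alpha-5\alpha^2-2\alpha^3}9\omega^5-\frac{\alpha+5\alpha^2+2\alpha^3}{18}\omega^3t+\frac{-4+25\alpha+7\alpha^2}{720}\omega t^2\\
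&+m^2\left[\frac{-45+77\alpha+25\alpha^2+43\alpha^3}{18}\omega^3+\frac{13\alpha^2(5+3\alpha)}{36}\omega t\right]+O(m^4),\\
H^+_{(2)}={}&-\frac29\alpha^3\omega^3+\frac5{18}\alpha\omega t+\frac{\alpha(13\alpha^2-10)}6m^2\omega+O(m^4).
\end{aligned}\tag{23}$$

At $m=0$ we have $[F^-_{(2)}]_1=(197-23\alpha+184\alpha^2+54\alpha^3)\omega t^2/5040$. A third iteration then gives the triple logarithm at $O(Q^7)$,

$$\begin{aligned}
F^-_{(3)}={}&\frac{1259-1550\alpha+403\alpha^2}{405}\omega^7+\frac{5+42\alpha+215\alpha^2+214\alpha^3+60\alpha^4}{405}\omega^5p\\
&+\frac{25\alpha}{162}\omega^3t^2+\frac{3347+17827\alpha+184\alpha^2+54\alpha^3}{90720}\omega t^3,\\
H^+_{(3)}={}&\frac{4\alpha^2(5+3\alpha^2)}{81}\omega^5+\frac{\alpha^2}{162}\omega t^2.
\end{aligned}\tag{24}$$

The first line of $F^-_{(3)}$ comes from the $S$- and $P$-wave cuts, and the second from the $t$ channel.

The even orders start from the four second-order couplings, through

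$$F^+_{(0)}=2c_2\omega^2+c_3(2m^2-t)-4c_1m^2,\qquad H^-_{(0)}=c_4.$$

Equation (18) gives

$$F^+=\left[\left(\tfrac23c_2+2c_3-4c_1\right)m^2-\left(c_3+\tfrac16c_2\right)t\right]\Phi_0+2c_2\left(\omega^2+\tfrac13k^2\right)\Phi_2,\tag{25}$$

$$\Phi_0=1+x\left(t-\tfrac52m^2\right)+x^2\left(\tfrac{43}{36}t^2-\tfrac{55}9m^2t\right)+\cdots,\qquad\Phi_2=1+\tfrac1{36}x^2(t^2-10m^2t)+\cdots.$$

At $m=0$, $\Phi_0$ is the known series for the pion scalar form factor [17]. For the flip amplitude, one iteration gives

$$H^-_{(1)}=c_4\left[-\tfrac83\alpha\omega^2+\tfrac16t+(6\alpha-1)m^2\right].\tag{26}$$

The $t^2$ and $m^2t$ terms of $F^+_{(1)}$, and the $t$ and $m^2$ terms of $H^-_{(1)}$, agree with the $O(Q^4)$ divergences in Eq. (3.14) of Ref. [18]. The projections of Eq. (26) are

$$H^-_{P(1)}=c_4\left[-\tfrac{8\alpha+1}3\omega^2+\left(6\alpha-\tfrac23\right)m^2\right],\qquad[H^-_{(1)}]_1=c_4\left[\tfrac{5+4\alpha}{30}t+\left(\tfrac{82}{15}\alpha-1\right)m^2\right].$$

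Inserting them in Eq. (17) completes the static double logarithm at $O(Q^6)$, up to $O(m^4)$:

$$H^-_{(2)}=c_4\left[\frac{2(1+7\alpha+20\alpha^2)}9\omega^4+\frac{5+4\alpha}{360}t^2-\frac{3+13\alpha+204\alpha^2}9m^2\omega^2+\frac{10\alpha-3}{18}m^2t\right].\tag{27}$$

We now restore the $\Delta$ and consider the odd orders at $m=\delta=0$. The matrix $X$ of Eq. (3) acts on $P$ waves. In each of the spin and isospin spaces, a product of two vertices through an intermediate baryon $n$ reduces to a number in a given channel. We call it $d$ for the direct order and $c$ for the crossed order, and list the values in Table II. If $g_{B'B}$ denotes the coefficients in Eq. (2), then

$$X_{B'B}(I,J)=\sum_ng_{B'n}g_{nB}\left[c(I)c(J)-d(I)d(J)\right].$$

**Table II.** Direct and crossed products for total spin, or isospin, $(\frac12,\frac32)$.

| $B\to B'$ | $n$ | $d$ | $c$ |
|---|---|---|---|
| $N\to N$ | $N$ | $(3,0)$ | $(-1,2)$ |
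| $N\to N$ | $\Delta$ | $(0,1)$ | $(4/3,1/3)$ |
| $N\to\Delta$ | $N$ | $(\sqrt6,0)$ | $(2\sqrt6/3,\sqrt{15}/3)$ |
| $N\to\Delta$ | $\Delta$ | $(0,\sqrt{15}/2)$ | $(5\sqrt6/6,-\sqrt{15}/3)$ |
| $\Delta\to\Delta$ | $N$ | $(2,0)$ | $(1/3,-2/3)$ |
| $\Delta\to\Delta$ | $\Delta$ | $(0,15/4)$ | $(-5/2,11/4)$ |

In the channels $P_{11}$, $P_{13}$ (equal to $P_{31}$) and $P_{33}$ we obtain

$$\begin{aligned}
X_{NN}&=\alpha\left(-2,-\tfrac12,1\right),\qquad X_{\Delta N}=\gamma\left(-\tfrac53,\tfrac{\sqrt{10}}3,\tfrac56\right),\\
X_{\Delta\Delta}&=h_A^2\left(-\tfrac{35}9,-\tfrac29,\tfrac49\right)+\tfrac{25}{81}g_1^2\left(1,-\tfrac{11}{10},-\tfrac{26}{25}\right),
\end{aligned}\tag{28}$$

where now

$$\alpha=g_A^2-\tfrac89h_A^2,\qquad\gamma=h_A\left(g_A-\tfrac59g_1\right).\tag{29}$$

This has an immediate consequence for all loops. At $m=\delta=0$ the soft term vanishes, and every term in the $N\Delta$ block of Eq. (5) contains an off-diagonal block of $\mathcal T$. If $g_1=9g_A/5$, these blocks vanish at $x=0$ and hence for all $x$. The nucleon block then obeys Eq. (17) with the $\alpha$ of Eq. (29). **The entire effect of the $\Delta$ on the leading logarithms of odd order is then the replacement $g_A^2\to g_A^2-8h_A^2/9$.**

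In particular, Eqs. (22)–(24) at $m=0$ remain valid. If also $h_A^2=9g_A^2/8$, all dependence on the axial couplings cancels at every loop order. These two relations are the large-$N_c$ ones, for which cancellations between $N$ and $\Delta$ are familiar [19]. The values $g_A=1.26$ and $h_A=1.46$ of Ref. [1] move $\alpha$ from $1.59$ to $-0.31$, which reverses the sign of the forward double logarithm in $F^-$.

For general $\gamma$ the two channels couple. Let "odd" denote the part that changes sign when the pion indices $jb$ and $ia$ are exchanged, and let $X_V$ be the part of $X$ antisymmetric in $a$ and $b$. Only $X_V$ survives the lowest-order $t$-channel average, for which $\langle K_iK_j\rangle=(t\delta_{ij}+r_ir_j)/12$. Equation (5) then gives

$$\mathcal T_{(1)}=\left(2\omega^3+\tfrac16\omega t\right)i\epsilon^{bac}I^c+\tfrac43\omega\,q_j'q_i(X^2)^{ji}_{\rm odd}+\omega\left(\tfrac13r_ir_j-\tfrac16t\delta_{ij}\right)X_V^{ji}.\tag{30}$$

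A nucleon operator with channel values $Y_{2I\,2J}$ has the odd part

$$\tfrac19(Y_{11}-Y_{31}+2Y_{13}-2Y_{33})\Theta+\tfrac19(Y_{11}-Y_{13}+2Y_{31}-2Y_{33})\Lambda.$$

Applying this to $X_{NN}^2+X_{\Delta N}^2$ gives Eq. (22) at $m=0$ with

$$H^+_{(1)}=\kappa\omega,\qquad\kappa=\tfrac13\alpha^2+\tfrac{10}{27}\gamma^2.\tag{31}$$

This reproduces the $\Delta$ contributions to the $\beta$ functions of $d_1+d_2$, $d_3$ and $d_{14}-d_{15}$ found by Siemens [4].

At two loops we also need the $P$-wave part of the transition block of Eq. (30). By Table II, the antisymmetric and symmetric $N\to\Delta$ structures are $e_A=(\sqrt6,-\sqrt{15})$ and $e_S=(5\sqrt6,\sqrt{15})$. In terms of these,

$$X_{\Delta N}=-\tfrac1{36}\gamma\left[e_A(I)e_S(J)+e_S(I)e_A(J)\right],$$

and the first term is $X_V$. The transition block of $X^2$ is $X_{\Delta N}(X_{NN}+X_{\Delta\Delta})$. It is symmetric in spin and isospin, so its odd part is a multiple of $X_{\Delta N}$. Projecting with the weights $(2I+1)(2J+1)$, we find that the multiple is $-\eta/2$, where

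$$\eta=g_A^2+\tfrac{11}9h_A^2+\tfrac{25}{81}g_1^2.$$

The required $P$ wave is therefore $\omega q_j'q_iW^{ji}$, with $W=-\tfrac23(\eta X_{\Delta N}+X_V)$. It adds $\tfrac83\omega^3q_j'q_i(X_{\Delta N}W)^{ji}_{\rm odd}$ to $2\mathcal T_{(2)}$. Using

$$(X_{\Delta N}^2)_{\rm odd}=\tfrac5{18}\gamma^2(\Theta+\Lambda),\qquad(X_{\Delta N}X_V)_{\rm odd}=\tfrac5{36}\gamma^2(3\Lambda-\Theta),$$

we obtain the double logarithm for arbitrary $g_A$, $h_A$ and $g_1$:

$$\begin{aligned}
F^-_{(2)}&=\tfrac53(1-\alpha)\omega^5-\left[\tfrac19\alpha(1+5\alpha+6\kappa)+\tfrac{10}{81}\gamma^2(2\eta-1)\right]\omega^3p+\frac{-4+25\alpha+21\kappa}{720}\omega t^2,\\
H^+_{(2)}&=-\left[\tfrac23\alpha\kappa+\tfrac{10}{81}\gamma^2(2\eta+3)\right]\omega^3+\tfrac5{18}\alpha\omega t.
\end{aligned}\tag{32}$$

The dependence of Eq. (5) on $\delta$ can be checked in two ways. Equation (8) gives $z_N=4h_A^2(2\delta^2-m^2)-9g_A^2m^2/4$, in agreement with Eq. (3.26) of Ref. [20]. Also, chiral symmetry forbids any renormalization of the Weinberg term at order $h_A^2\delta^2$. The tree amplitude $F^-$ contains $4h_A^2\delta^2p/9\omega^3$, whose $t$-channel cut contributes $-8h_A^2\delta^2\omega/3$. The soft term acting on the Weinberg amplitude contributes $+8h_A^2\delta^2\omega/3$, so the two cancel.

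In conclusion, we have extended the tree amplitude of Ref. [1], and the logarithms of the one-loop amplitudes [2–4], to every loop order. The extension needs only angular averages of two-body amplitudes, is crossing symmetric, and introduces no new parameter. The partial waves of $\mathcal T$ may replace the tree amplitude in a $K$ matrix without spoiling the leading logarithms, since unitarization adds only terms with fewer logarithms than loops.

We have made no new fit to the phase shifts. Near threshold the subleading logarithms and the higher mass terms need not be small, so our results supplement the complete one-loop amplitudes there and do not replace them. Recoil corrections at even orders, and mass corrections beyond second order, remain to be included. The latter will in general require amplitudes with more pions.

---

[1] P. J. Ellis and H.-B. Tang, Phys. Rev. C **56**, 3363 (1997).

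[2] M. Mojžiš, Eur. Phys. J. C **2**, 181 (1998); N. Fettes, U.-G. Meißner and S. Steininger, Nucl. Phys. A **640**, 199 (1998); P. J. Ellis and H.-B. Tang, Phys. Rev. C **57**, 3356 (1998).

[3] N. Fettes and U.-G. Meißner, Nucl. Phys. A **676**, 311 (2000); T. Becher and H. Leutwyler, JHEP **06** (2001) 017; D. Siemens *et al.*, arXiv:1602.02640.

[4] D.-L. Yao *et al.*, arXiv:1603.03638; D. Siemens, arXiv:2001.03906.

[5] M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, Phys. Rep. **625**, 1 (2016).

[6] S. Weinberg, Physica A **96**, 327 (1979); M. Büchler and G. Colangelo, Eur. Phys. J. C **32**, 427 (2003).

[7] N. Kivel, M. V. Polyakov and A. Vladimirov, arXiv:0809.3236; J. Koschinski, M. V. Polyakov and A. A. Vladimirov, arXiv:1004.2197.

[8] S. Caron-Huot and M. Wilhelm, arXiv:1607.06448; N. W. Ariston *et al.*, arXiv:2612.27340.

[9] J. Bijnens and L. Carloni, arXiv:1008.3499.

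[10] J. Bijnens and A. A. Vladimirov, arXiv:1409.6127; V. Bernard and U.-G. Meißner, Phys. Lett. B **639**, 278 (2006).

[11] J. M. Flynn and C. T. Sachrajda, Nucl. Phys. B **812**, 64 (2009); J. Bijnens and I. Jemos, arXiv:1006.1197.

[12] G. Colangelo *et al.*, arXiv:1208.0498.

[13] T. R. Hemmert, B. R. Holstein and J. Kambor, arXiv:hep-ph/9712496.

[14] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[15] H.-B. Tang and P. J. Ellis, Phys. Lett. B **387**, 9 (1996); H. Krebs, E. Epelbaum and U.-G. Meißner, Phys. Lett. B **683**, 222 (2010).

[16] G. Ecker, Phys. Lett. B **336**, 508 (1994).

[17] M. Bissegger and A. Fuhrer, arXiv:hep-ph/0612096; N. A. Kivel, M. V. Polyakov and A. A. Vladimirov, arXiv:0904.3008.

[18] H. Krebs, A. Gasparyan and E. Epelbaum, arXiv:1203.0067.

[19] J.-L. Gervais and B. Sakita, Phys. Rev. Lett. **52**, 87 (1984); R. Dashen and A. V. Manohar, Phys. Lett. B **315**, 425 (1993).

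[20] H. Krebs, A. M. Gasparyan and E. Epelbaum, arXiv:1803.09613.
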